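\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assum}{Assumption}
\newtheorem{cond}{Condition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\title{\bf\large Identifying Latent Classes and Net Risks Nonparametrically\\ with Dependent Competing Risks Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When subjects differ in unobserved ways, the hazards of a cohort are not those of its members, and competing causes of failure become dependent. Latent class models are widely used to correct for this, but their identification has rested on parametric forms, on heterogeneity that is independent of the covariates, or on repeated spells. We show that none of these is needed. We allow finitely many classes whose probabilities depend arbitrarily on the covariates. The class-specific hazards are finite sums of products of unspecified functions of time and of the covariates, which covers proportional and additive hazards. We characterize when two such models generate the same data. Suppose that the differences between the total hazards of the classes have continuous distributions. Then the number of classes is identified, and we give a necessary and sufficient condition for identifying the class probabilities and hazard paths. These determine the joint distribution of the latent failure times. One spell per subject, one scalar covariate and any follow-up window suffice. The proof combines complex analytic geometry with Ax's theorem on exponentials. We also show that a penalized likelihood estimator is consistent, and that the results fail with countably many classes or discrete covariates.
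\end{abstract}

\section{INTRODUCTION}

Unobserved heterogeneity is a basic obstacle in the analysis of event times. Frail subjects fail early, so the hazard among survivors confounds individual risk with selection. With several causes of failure, heterogeneity also makes the causes dependent, and the Kaplan--Meier curve for one cause no longer estimates its net survival function. Without further structure this dependence cannot be learned from the data \citep{tsiatis}.

The classical remedy uses covariates. \citet{er} and \citet{hsa} identified the mixed proportional hazards model, in which a frailty independent of the covariates multiplies a common baseline hazard. \citet{hh} and \citet{av} treated competing risks. They require the dependence structure to be the same at all covariate values, and the vector of relative risks to range over a set with nonempty interior. \citet{honore} let the frailty depend on the covariates, but used two spells per subject. A more recent approach fixes a parametric copula \citep{dvk}.

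In practice, heterogeneity is often represented by finitely many latent classes \citep{hsb,rowley}. The classes may have their own baseline hazards, and membership may depend on the covariates. Theory for these models assumes log-linear relative risks and parametric class probabilities \citep{fei,pei}. A recent preprint \citep{lcah} proves identifiability for competing risks with additive hazards. It takes baseline cut points as known and uses contrasts of total hazards that are the same in every interval. \citet{liu} obtains identification when mixtures of the component family are identifiable at each covariate value, which fails once baselines are unspecified. Meanwhile, models with unspecified class probabilities, relative risks and baselines are already in use \citep{nagpal}. This leaves a basic question. \emph{Does a single spell identify the latent classes, and hence the net risks, when all three ingredients are unspecified?} We know of no earlier answer, even for two general classes and one cause.

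Our starting point is an idea of \citet{gao}. To study mediation with semi-competing risks, they treat principal strata as latent classes with proportional hazards, and tell the strata apart because the covariates act differently within them (their Condition 4). Their proof also uses logistic membership, log-linear risks, baselines shared between strata, and observed groups that contain only one stratum. We show that a difference in covariate effects can do the work alone. A related idea appears in \citet{kl} for mixtures whose components shift in location with the covariates, including a result with covariate-dependent weights. If only the weights vary with the covariates, a mixture is merely partially identified \citep{hks}.

In this paper, we answer the question affirmatively. The difficulty is that a competing explanation of the data may involve arbitrary measurable functions, which can be neither differentiated nor extrapolated. We observe that the values of these functions must lie on complex analytic sets. On those sets a theorem of \citet{ax} forces the mixture identity to split class by class.

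Sections 2.1 and 2.2 introduce the model. Section 2.3 contains the general identification results, and Section 2.4 sharpens them for proportional hazards. Sections 2.5 and 2.6 treat estimation. Section 3 gives counterexamples, Section 4 applies the results to two standard models, and Section 5 discusses limitations. All theorems are proved in the Appendix.

\section{Methods}

\subsection{Notation for Observed Data}

Let $T$ be a failure time, $D\in\{1,\dots,J\}$ its cause, and $X$ a covariate with values in any measurable space. Follow-up ends at a censoring time $C\le\tau$, where $0<\tau<\infty$. We observe $X$, $Y=\min(T,C)$ and $\Delta=D\,I(T\le C)$. Informative dropout can be counted as one of the $J$ causes.

\begin{assum}\label{a:cens}
$C$ is independent of $(T,D)$ given $X$, and $\Pr(C=\tau\mid X)>0$ almost surely.
\end{assum}

Let $f_j(t|x)$ be the density of $(T,D)$ at $(t,j)$ given $X=x$, and put $f_0(t|x)=\Pr(T>t\mid X=x)$. Under Assumption \ref{a:cens}, the distribution of the data determines $f_0,\dots,f_J$ almost everywhere. Throughout, ``almost every'' refers to the law of $X$ and to Lebesgue measure on $(0,\tau)$.

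\subsection{Latent Classes and Estimands}

Each subject belongs to an unobserved class $U\in\{1,\dots,K\}$, with $\Pr(U=k\mid X=x)=\pi_k(x)$. In class $k$, the cause-specific hazard for cause $j$ is
\begin{equation}\label{e:rank}
h_{kj}(t|x)=\sum_{d=1}^{q} r_{kjd}(x)\,\lambda_{kjd}(t)\ \ge 0 .
\end{equation}
The functions $\pi_k$ and $r_{kjd}$ are measurable, and the $\lambda_{kjd}$ are integrable on $(0,\tau)$. They are otherwise unspecified, as are the finite numbers $K$ and $q$. We call such a collection a \emph{model}. Form (\ref{e:rank}) includes the Cox model with an unspecified relative risk, stratified Cox models, Aalen's additive model, and piecewise exponential models with arbitrary covariate effects.

Write $h_k=\sum_{j=1}^Jh_{kj}$ for the total hazard, and let
\[
g_k(t|x)=\pi_k(x)\exp\Big\{-\int_0^th_k(s|x)\,ds\Big\}=\Pr(U=k,\,T>t\mid X=x).
\]
With the convention $h_{k0}\equiv1$,
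\begin{equation}\label{e:mix}
f_j(t|x)=\sum_{k=1}^Kg_k(t|x)\,h_{kj}(t|x),\qquad j=0,\dots,J.
\end{equation}
Two models are \emph{equivalent} if they give the same $f_0,\dots,f_J$ almost everywhere. Primes denote the quantities of a second model.

Let $\mathbf h_k=(h_{k1},\dots,h_{kJ})$, and let $\delta$ denote a point mass. Our estimands are
\[
Q_x=\sum_{k=1}^K\pi_k(x)\,\delta_{\mathbf h_k(\cdot|x)},\qquad
R_{t,x}=\sum_{k=1}^Kg_k(t|x)\,\delta_{\mathbf h_k(t|x)} .
\]
The first is the distribution of entire individual hazard paths, with paths identified when they agree almost everywhere. The second, after normalization, is the distribution of current individual hazards among survivors at time $t$.

Suppose that $T$ is the minimum of latent failure times $T_1,\dots,T_J$ that are independent given $(U,X)$. They are generally dependent given $X$, and $Q_x$ determines their joint survival function on $[0,\tau]^J$:
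\begin{equation}\label{e:net}
\Pr(T_1>t_1,\dots,T_J>t_J\mid X=x)=\sum_{k=1}^K\pi_k(x)\exp\Big\{-\sum_{j=1}^J\int_0^{t_j}h_{kj}(s|x)\,ds\Big\}.
\end{equation}
In particular, it determines every net survival function.

\begin{rem}
Relabelling the classes on a subset of covariate values preserves (\ref{e:rank}). Thus $Q_x$, which is the list of class probabilities and hazards without labels, is the most that can be identified.
\end{rem}

\subsection{Identification}

To compare two models, pool their $K+K'$ classes and index them by $i$. Put $\epsilon_i=1$ for the classes of the first model and $\epsilon_i=-1$ for those of the second. Our first result places no conditions on either model.

\begin{thm}\label{t:equiv}
Two models are equivalent if and only if the following holds. Up to null sets, the covariate space and $(0,\tau)$ have countable partitions $\{A_\alpha\}$ and $\{B_\beta\}$ into sets of positive measure. For each $(\alpha,\beta)$, the pooled classes can be divided into blocks such that, for every block $I$ and all $(x,t)\in A_\alpha\times B_\beta$,
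\begin{itemize}
\item[(i)] $h_i(t|x)-h_{i'}(t|x)$ does not depend on $x\in A_\alpha$ when $i,i'\in I$;
\item[(ii)] $\sum_{i\in I}\epsilon_i\,g_i(t|x)\,h_{ij}(t|x)=0$ for $j=0,\dots,J$.
\end{itemize}
\end{thm}

Classes can therefore be traded against each other only where the covariates have the same effect on their total hazards. This leads to the following assumptions.

\begin{assum}\label{a:pos}
$\pi_k(X)>0$ almost surely for every $k$.
\end{assum}

\begin{assum}\label{a:diff}
For $k\ne l$ and almost every $t$, the random variable $h_k(t|X)-h_l(t|X)$ has no atom.
\end{assum}

\begin{assum}\label{a:tie}
For $k\ne l$ and every $t\in(0,\tau)$, $\Pr\{g_k(t|X)=g_l(t|X)\}=0$.
\end{assum}

Assumption \ref{a:diff} is a nonparametric version of the requirement of distinct covariate effects in \citet{gao}. Assumption \ref{a:tie} excludes a time at which two classes are exactly equally frequent among survivors on a set of covariate values of positive probability. The assumptions concern the true model only. Unless stated otherwise, the second model may violate them.

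\begin{thm}\label{t:main}
Suppose that Assumptions \ref{a:cens}--\ref{a:diff} hold.
\begin{itemize}
\item[(a)] Every equivalent model has $K'\ge K$ classes. If it also satisfies Assumptions \ref{a:pos} and \ref{a:diff}, then $K'=K$.
\item[(b)] Every equivalent model with $K$ classes has $R'_{t,x}=R_{t,x}$ for almost every $(t,x)$.
\item[(c)] Every equivalent model with $K$ classes has $Q'_x=Q_x$ for almost every $x$ if and only if Assumption \ref{a:tie} holds.
\end{itemize}
\end{thm}

The proofs of Theorems \ref{t:equiv} and \ref{t:main} are in Appendices A and B. Together they show that, in the family of models satisfying Assumptions \ref{a:pos}--\ref{a:tie}, the data identify $K$, $Q_x$ and the joint distribution (\ref{e:net}).

\begin{rem}
The window $(0,\tau)$ may be arbitrarily short, and one class may have zero hazard. A cured fraction is then identified without sufficient follow-up. No smoothness, exclusion restriction, large support or limit as $t\to0$ of a hazard is involved.
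\end{rem}

\subsection{Proportional Hazards Models}

A \emph{proportional hazards model} has $h_{kj}(t|x)=r_{kj}(x)\lambda_{kj}(t)$ with nonnegative factors. This structure can replace Assumption \ref{a:tie}, so that positivity is the only restriction on the class probabilities.

\begin{thm}\label{t:ph}
Suppose that a proportional hazards model with positive $r_{kj}$ and $\lambda_{kj}$ satisfies Assumptions \ref{a:cens}--\ref{a:diff}. Consider an equivalent proportional hazards model with at most $K$ classes. Then $Q'_x=Q_x$ for almost every $x$ in each of the following cases.
\begin{itemize}
\item[(a)] For all $k\ne l$ there is a cause $j$ such that $r_{kj}(X)/r_{lj}(X)$ has no atom.
\item[(b)] In both models the classes share their baselines, so that $\lambda_{kj}=\lambda_j$ and $\lambda'_{kj}=\lambda'_j$. In this case $\lambda_j'$ is also a constant multiple of $\lambda_j$ almost everywhere.
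\end{itemize}
\end{thm}

With one cause, we can also drop Assumption \ref{a:diff} and the bound on the number of competing classes. We then omit the index $j$.

\begin{thm}\label{t:one}
Let $J=1$. Suppose that a proportional hazards model satisfies Assumptions \ref{a:cens} and \ref{a:pos}, and that no $r_k(X)$ has an atom.
\begin{itemize}
\item[(a)] Every equivalent proportional hazards model, with any finite number of classes, has $R'_{t,x}=R_{t,x}$ for almost every $(t,x)$.
\item[(b)] Suppose also that the $\lambda_k$ are positive and that the $K$ hazard paths are distinct for almost every $x$. Then every such model has $Q'_x=Q_x$ for almost every $x$ if and only if no ratio $r_k(X)/r_l(X)$ with $k\neq l$ has an atom.
\end{itemize}
\end{thm}

The observed hazard is the mean of the individual hazards among survivors. By part (a), the data determine their whole distribution. Part (b) says exactly when individual hazards can also be linked across time.

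\subsection{Penalized Maximum Likelihood Estimation}

Let $(X_m,Y_m,\Delta_m)$, $m=1,\dots,n$, be a random sample. Fix constants $M>1$ and $\bar K$. Let $\Theta_K$ be the set of $K$-class proportional hazards models in which all $\pi_k$, $r_{kj}$ and $\lambda_{kj}$ are $M$-Lipschitz, and all $r_{kj}$ and $\lambda_{kj}$ take values in $[1/M,M]$. We define $(\widehat K,\widehat\theta)$ as a maximizer of
\begin{equation}\label{e:lik}
\frac1n\sum_{m=1}^n\log f_{\Delta_m}(Y_m|X_m;\theta)-\frac{K}{\log n}
\end{equation}
over $K\le\bar K$ and $\theta\in\Theta_K$. Write $\widehat Q_x$ for the resulting estimator of $Q_x$.

\subsection{Asymptotic Properties}

Let $W$ be the 1-Wasserstein distance between distributions of hazard paths, based on the supremum norm.

\begin{thm}\label{t:cons}
Suppose that Assumptions \ref{a:cens}--\ref{a:diff} and Condition \ref{c:reg} in Appendix C hold, together with either Assumption \ref{a:tie} or the condition in Theorem \ref{t:ph}(a). Then, with probability one, $\widehat K$ equals the true number of classes for all large $n$, and $\sup_xW(\widehat Q_x,Q_x)\to0$.
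\end{thm}

The integrand that gives (\ref{e:net}) from $Q_x$ is Lipschitz in the hazard path. Hence the plug-in estimator of (\ref{e:net}) is uniformly consistent as well.

\section{Counterexamples}

The following examples show why the main hypotheses are needed. We write $\Lambda$ for the integral of $\lambda$.

\begin{ex}[Countably many classes]\label{x:pois}
Take one class and one cause, with hazard $r(x)\lambda(t)$. Choose $c>\Lambda(\tau)$ and put $\Lambda'=-\log(1-\Lambda/c)$. In a second model, let $U$ be Poisson with mean $cr(x)$, and give class $u$ the cumulative hazard $u\Lambda'(t)$. The survival function is
\[
\exp\big[-cr(x)\{1-e^{-\Lambda'(t)}\}\big]=e^{-r(x)\Lambda(t)} .
\]
So Theorem \ref{t:one} fails if countably many classes are allowed.
\end{ex}

\begin{ex}[Discrete covariates]
Let $X\in\{1,\dots,N\}$, and take one class with hazard $x\lambda(t)$. Define $\Lambda'$ by $(e^{-\Lambda'}+e^{-2\Lambda'})/2=e^{-\Lambda}$. Then
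\[
e^{-x\Lambda(t)}=\sum_{i=0}^N\binom xi2^{-x}e^{-(x+i)\Lambda'(t)},
\]
which is a proportional hazards model with $N+1$ classes. No finite number of covariate values can replace the continuity assumption in Theorem \ref{t:one}.
\end{ex}

\begin{ex}[Equal total hazards]
Let $J=2$, let $r$, $\lambda_1$ and $\lambda_2$ be positive, and put $b=\min(\lambda_1,\lambda_2)$. For $c\in[0,1)$, take two equally likely classes with cause-specific hazards
\[
r(x)(\lambda_1+cb,\ \lambda_2-cb)\qquad\text{and}\qquad r(x)(\lambda_1-cb,\ \lambda_2+cb).
\]
The data do not depend on $c$, but the net survival functions do. Thus Assumption \ref{a:diff} cannot be omitted from Theorem \ref{t:main}. Taking $c=0$ as the truth shows that Theorem \ref{t:one} does not extend to two causes.
\end{ex}

\section{Application}

We apply the results to two models in common use.

\emph{Latent class competing risks.} Let $X$ have a density on $\R^p$, where $p=1$ is allowed. Take $h_{kj}(t|x)=\lambda_{kj}(t)\exp(\gamma_{kj}^{\rm T}x)$ with positive unspecified baselines and arbitrary positive $\pi_k(x)$. Suppose that, in each pair of classes, one has a nonzero coefficient vector $\gamma_{kj}$ that the other does not use for any cause. This holds for almost all coefficients.

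Distinct exponentials are linearly independent, so $h_k(t|x)-h_l(t|x)$ is a nonconstant real analytic function of $x$. Its level sets are null, which gives Assumption \ref{a:diff}. The ratio $\exp\{(\gamma_{kj}-\gamma_{lj})^{\rm T}X\}$ has no atom either. By Theorem \ref{t:ph}(a), $Q_x$ and the net survival functions are identified, even against competitors whose relative risks are not log-linear.

\emph{Discrete frailty that depends on the covariates.} Let the hazard for cause $j$ be $V_jr_j(x)\lambda_j(t)$, with positive factors. The frailty vector $V$ takes $K$ distinct values, as in \citet{hsb}, but with arbitrary positive probabilities $\pi_k(x)$. Assumption \ref{a:diff} holds if no nontrivial linear combination of $r_1(X),\dots,r_J(X)$ has an atom. One example is a scalar $X$ with a density and $r_j(x)=e^{\gamma_jx}$ with distinct nonzero $\gamma_j$.

Theorem \ref{t:ph}(b) then identifies each $\lambda_j$, and the law of $(V_jr_j(x))_{j\le J}$ given $X=x$, up to one scale factor per cause. The smallest support point of the $j$th coordinate gives $r_j$ up to scale. For finitely supported frailty, this removes the independence assumption and the $J$-dimensional covariate variation of \citet{av}. It also removes the second spell of \citet{honore}.

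\section{Discussion}

We have shown that finitely many latent classes can be recovered from single-spell competing risks data with unspecified class probabilities, covariate effects and baselines. The source of identification is the one used by \citet{gao}: the classes respond differently to the covariates. The parametric structure around that idea turns out to be unnecessary.

The results do rest on finiteness, both of the number of classes and of the sum in (\ref{e:rank}). They do not contain the classical theorems, which allow continuous frailty. Example \ref{x:pois} shows that no such extension is possible when the class probabilities are unrestricted. Reading (\ref{e:net}) as a distribution of latent failure times also requires independence within classes, which the data cannot check.

Our argument is qualitative. We have not obtained convergence rates, and we have not studied the computation or finite-sample behavior of the estimator. Estimation may be unstable when covariate effects are nearly equal across classes. A quantitative form of Lemma \ref{l:split} below would be the natural next step.

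\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\section{Characterization of Equivalent Models}

We use two published results. Polydiscs are open and centered at the origin, and a point counts as a polydisc of dimension zero.

\begin{itemize}
\item[(F1)] \citep[Theorem 3]{ax}. Let $y_1,\dots,y_N$, $N\ge1$, be holomorphic on a polydisc. Suppose that no nontrivial rational linear combination of them is constant. Then the field $\C(y_1,\dots,y_N,e^{y_1},\dots,e^{y_N})$ has transcendence degree at least $N+1$ over $\C$.
\item[(F2)] \citep[Chapter 1]{chirka}. The common zero set of any family of entire functions on $\C^a$ is an analytic set. Every analytic set is a countable union of complex submanifolds, and hence of holomorphic images of polydiscs.
\end{itemize}

\subsection{A Splitting Lemma}

Let $\mathbb D$ and $\mathbb E$ be polydiscs with coordinates $s$ and $w$. Let $\mathcal H$ be the ring of finite sums $\sum_\nu a_\nu(s)b_\nu(w)$ with holomorphic factors. Call $\phi\in\mathcal H$ \emph{additive} if $\phi(s,w)=\phi(s,0)+\phi(0,w)-\phi(0,0)$. The additive functions form a vector space.

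\begin{lem}\label{l:split}
Let $p_i,\phi_i\in\mathcal H$ be finitely many functions with $\sum_ip_ie^{\phi_i}=0$ on $\mathbb D\times\mathbb E$. Put $i$ and $i'$ in the same block if $\phi_i-\phi_{i'}$ is additive. Then $\sum_{i\in I}p_ie^{\phi_i}=0$ for every block $I$.
\end{lem}

\begin{proof}
If either polydisc is a point, there is only one block. Otherwise, let $\mathcal L$ be the fraction field of $\mathcal H$, viewed inside the meromorphic functions on $\mathbb D\times\mathbb E$. It is closed under partial differentiation.

\emph{Step 1: if $\phi\in\mathcal H$ and $e^\phi\in\mathcal L$, then $\phi$ is additive.} Write $e^\phi=u/v$ with $u,v\in\mathcal H$ and $v\ne0$. Fix representations of $u$, $v$ and $\phi$ as finite sums of products. Let $\mathcal F$ be the field generated over $\C$ by the finitely many functions of $w$ in these representations. Its transcendence degree is finite.

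Choose $w_0$ such that the open set $\mathbb D^\circ=\{s:v(s,w_0)\ne0\}$ is nonempty. For $s\in\mathbb D^\circ$, both $\phi(s,\cdot)$ and $e^{\phi(s,\cdot)}=u(s,\cdot)/v(s,\cdot)$ belong to $\mathcal F$. By (F1), the functions $\phi(s,\cdot)$, $s\in\mathbb D^\circ$, taken modulo constants, span a finite-dimensional vector space over $\mathbb Q$. Such a space is countable.

Hence, for each $w$, the holomorphic function $s\mapsto\phi(s,w)-\phi(s,0)$ takes countably many values on $\mathbb D^\circ$. By the open mapping theorem it is constant on $\mathbb D$. So $\phi$ is additive.

\emph{Step 2: exponentials from different blocks are linearly independent over $\mathcal L$.} This is the classical shortest-relation argument of differential algebra. Suppose otherwise, and take a relation with the fewest terms among exponentials from different blocks. It has $N\ge2$ terms. After relabelling and dividing by the first term, it reads
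\[
1+\sum_{i=2}^Nc_ie^{\phi_i-\phi_1}=0,\qquad c_i\in\mathcal L\setminus\{0\}.
\]
Any partial derivative $\partial$ gives the shorter relation
\[
\sum_{i=2}^N\{\partial c_i+c_i\,\partial(\phi_i-\phi_1)\}\,e^{\phi_i}=0,
\]
whose coefficients must all vanish. Thus $c_2e^{\phi_2-\phi_1}$ has zero gradient and is a nonzero constant, so $e^{\phi_2-\phi_1}\in\mathcal L$. By Step 1, $\phi_2-\phi_1$ is additive, a contradiction.

\emph{Step 3.} The exponential of an additive function lies in $\mathcal H$. So each block sum equals an element of $\mathcal H$ times the exponential of one representative of the block. By Step 2, every block sum is zero.
\end{proof}

\subsection{Proof of Theorem \ref{t:equiv}}

Summing (ii) over the blocks and using (\ref{e:mix}) proves sufficiency.

For necessity, let $\xi(x)\in\R^a$ list all the functions $\pi_k$ and $r_{kjd}$ of both models. Let $\eta(t)\in\R^b$ list all the functions $\lambda_{kjd}$ of both models and their integrals $\Lambda_{kjd}$. There are polynomials $P_{ij}$ and $\Phi_i$ such that
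\[
\Phi_i\{\xi(x),\eta(t)\}=-\int_0^th_i(s|x)\,ds,\qquad
\epsilon_ig_ih_{ij}=P_{ij}\{\xi(x),\eta(t)\}\,e^{\Phi_i\{\xi(x),\eta(t)\}}.
\]
The functions $E_j=\sum_iP_{ij}e^{\Phi_i}$, $j=0,\dots,J$, are entire on $\C^a\times\C^b$. Equivalence means that $E_j\{\xi(x),\eta(t)\}=0$ almost everywhere.

Let $S_1$ be the support of the law of $\xi(X)$, and let $S_2$ be the support of the image of Lebesgue measure under $\eta$. The product of these two measures has support $S_1\times S_2$. By continuity, every $E_j$ vanishes there. Define
\begin{align*}
Z_1&=\{z\in\C^a:E_j(z,y)=0\text{ for all }j\text{ and all }y\in S_2\},\\
Z_2&=\{y\in\C^b:E_j(z,y)=0\text{ for all }j\text{ and all }z\in Z_1\}.
\end{align*}
Then $S_1\subset Z_1$, $S_2\subset Z_2$, and every $E_j$ vanishes on $Z_1\times Z_2$. By (F2),
\[
Z_1=\bigcup_\alpha\psi_\alpha(\mathbb D_\alpha),\qquad Z_2=\bigcup_\beta\chi_\beta(\mathbb E_\beta)
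\]
for countably many holomorphic maps of polydiscs. These images are $\sigma$-compact, hence Borel. Let $A_\alpha$ be the set of $x$ for which $\alpha$ is the first index with $\xi(x)\in\psi_\alpha(\mathbb D_\alpha)$. Define $B_\beta$ in the same way from $\eta$. After null sets are discarded, these are the required partitions.

Fix $(\alpha,\beta)$. The compositions of $P_{ij}$ and $\Phi_i$ with $(\psi_\alpha,\chi_\beta)$ belong to $\mathcal H$, and the compositions of the $E_j$ vanish. Apply Lemma \ref{l:split} for each $j$. The blocks depend only on the $\Phi_i$, so they are the same for all $j$. This proves (ii).

For (i), take $i,i'$ in one block and $x_1,x_2\in A_\alpha$. By additivity, the function
\[
t\mapsto\int_0^t\{(h_i-h_{i'})(s|x_1)-(h_i-h_{i'})(s|x_2)\}\,ds
\]
is constant on $B_\beta$. Suppose that $t\in B_\beta$ is not isolated in $B_\beta$, and that every $\Lambda_{kjd}$ of both models has derivative $\lambda_{kjd}(t)$ at $t$. Then this function is differentiable at $t$, and its derivative, which is the integrand, is zero. The remaining $t$ form a null set that does not depend on $x_1$ or $x_2$. Removing it from $B_\beta$ proves (i). \qed

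\section{Proofs of Identification Results}

We call the classes of the first model \emph{true} and those of the second \emph{rival}. We use the partitions of Theorem \ref{t:equiv}, and remove a null set so that all true $\pi_k$ are positive on every $A_\alpha$.

\subsection{Proof of Theorem \ref{t:main}}

(a) Fix a rectangle $A_\alpha\times B_\beta$. If two true classes $k$ and $l$ shared a block, then by (i), $h_k(t|X)-h_l(t|X)$ would have an atom for every $t\in B_\beta$. This contradicts Assumption \ref{a:diff}. By (ii) with $j=0$, every block that contains a true class also contains a rival class, because $g_k>0$. Hence $K'\ge K$. Exchanging the two models gives the second claim.

(b) If $K'=K$, each block consists of one true class $k$ and one rival class $\sigma_{\alpha\beta}(k)$. By (ii),
\begin{equation}\label{e:match}
g_k=g'_{\sigma_{\alpha\beta}(k)}>0,\qquad \mathbf h_k=\mathbf h'_{\sigma_{\alpha\beta}(k)}\qquad\text{on }A_\alpha\times B_\beta .
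\end{equation}
Therefore $R'_{t,x}=R_{t,x}$ almost everywhere.

(c) Suppose that Assumption \ref{a:tie} holds, and fix $\alpha$. For a permutation $\sigma$, let
\[
F_\sigma=\{t\in(0,\tau):g_k(t|x)=g'_{\sigma(k)}(t|x)\text{ for all }k\text{ and all }x\in A_\alpha\}.
\]
These finitely many sets are closed in $(0,\tau)$, by continuity in $t$. By (\ref{e:match}) their union is dense, so it equals $(0,\tau)$. A point $t$ in two of them would give $g_k(t|\cdot)=g_l(t|\cdot)$ on $A_\alpha$ for some $k\ne l$, so they are disjoint.

Since $(0,\tau)$ is connected, a single $F_\sigma$ is nonempty, and $\sigma_{\alpha\beta}=\sigma$ for all $\beta$. For $x\in A_\alpha$, (\ref{e:match}) now gives $\mathbf h_k(\cdot|x)=\mathbf h'_{\sigma(k)}(\cdot|x)$ almost everywhere, and then $\pi_k(x)=\pi'_{\sigma(k)}(x)$. Thus $Q'_x=Q_x$.

Conversely, suppose that $A=\{x:g_k(t_0|x)=g_l(t_0|x)\}$ has positive probability for some $k\ne l$ and $t_0\in(0,\tau)$. Form a second model by exchanging $\mathbf h_k$ and $\mathbf h_l$ on $A\times(t_0,\tau)$. Multiplication by indicators of $A$ and $(t_0,\tau)$ preserves (\ref{e:rank}). The functions $g_k$ and $g_l$ are exchanged on the same set, so the two models are equivalent.

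By Assumption \ref{a:diff} and Fubini's theorem, for almost every $x$ the true total hazards are pairwise different at almost every $t$. For almost every $x\in A$, the new path of class $k$ therefore differs from all true paths. Hence $Q'_x\ne Q_x$. \qed

\subsection{Proof of Theorem \ref{t:ph}}

By Theorem \ref{t:main}(a), $K'=K$, and (\ref{e:match}) holds.

(a) Fix $\alpha$. Suppose that a rival class $i$ is matched to $k$ on one set $B_\beta$ and to $l\ne k$ on another. Then, for every $j$, the function $r'_{ij}$ is a positive multiple of both $r_{kj}$ and $r_{lj}$ on $A_\alpha$. Every ratio $r_{kj}(X)/r_{lj}(X)$ would have an atom, contrary to the hypothesis. So $\sigma_{\alpha\beta}$ does not depend on $\beta$, and $Q'_x=Q_x$ follows as above.

(b) Summing the hazards in (\ref{e:match}) over the classes gives
\[
\lambda_j(t)\sum_kr_{kj}(x)=\lambda'_j(t)\sum_kr'_{kj}(x)
\]
almost everywhere. The left side is positive, so $\lambda'_j$ is a positive multiple of $\lambda_j$. Rescale so that $\lambda'_j=\lambda_j$ almost everywhere. For $x\in A_\alpha$, apply (\ref{e:match}) at a single time at which $\lambda'_j=\lambda_j$ for all $j$. It matches the vectors $(r_{kj}(x))_j$ with the rival vectors. The matched hazard paths then agree almost everywhere, and the equality of the $g$'s gives equality of the class probabilities. \qed

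\subsection{Proof of Theorem \ref{t:one}}

Refine the partitions, discarding null sets, so that each true $\lambda_k$ is either positive or identically zero on each $B_\beta$. Likewise, let each rival class probability be either positive or identically zero on each $A_\alpha$. Properties (i) and (ii) are preserved.

(a) Fix a rectangle $A\times B$ and a block $I$. It suffices to show that, for each $x\in A$ and almost every $t\in B$, the signed measure
\[
\nu_{t,x}=\sum_{i\in I}\epsilon_i\,g_i(t|x)\,\delta_{h_i(t|x)}
\]
is zero.

\emph{Case 1: no true class in $I$ has a positive baseline on $B$.} By (ii) with $j=1$, the nonnegative terms $g_ih_i$ of the rival classes in $I$ sum to zero, so each is zero. Hence $\nu_{t,x}$ is a multiple of $\delta_0$. By (ii) with $j=0$, its mass is zero.

\emph{Case 2: some true class $k\in I$ has $\lambda_k>0$ on $B$.} Since $r_k(X)$ has no atom, there are $x_1,x_2\in A$ with $r_k(x_1)\ne r_k(x_2)$. By (i), for $i\in I$ and $t\in B$,
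\[
\lambda_i(t)\{r_i(x_1)-r_i(x_2)\}=\lambda_k(t)\{r_k(x_1)-r_k(x_2)\}\ne0 .
\]
So $\lambda_i$ is a constant multiple of $\lambda_k$ on $B$, and we can write
\begin{equation}\label{e:rho}
h_i(t|x)=\rho_i(x)\lambda_k(t)\qquad\text{on }A\times B,\quad i\in I.
\end{equation}
Fix $x\in A$ and put $G_m(t)=\sum_{i\in I}\epsilon_i\rho_i(x)^mg_i(t|x)$ for $m\ge0$. Each $G_m$ is absolutely continuous, and $dG_m/dt=-\lambda_kG_{m+1}$ almost everywhere on $B$. By (ii), $G_0=0$ on $B$.

An absolutely continuous function has derivative zero almost everywhere on its zero set. By induction, all $G_m$ vanish almost everywhere on $B$. At such $t$, the finitely supported measure $\nu_{t,x}$ has all moments zero, so it is zero.

(b) Suppose that no ratio has an atom. Fix $A=A_\alpha$ and a rival class $i$ with positive probability on $A$. On each $B_\beta$, its block contains a true class by (ii), so Case 2 applies. Since $\nu_{t,x}$ vanishes, there is a true class $l$ in the block with $\rho_l(x)=\rho_i(x)$ at some $x\in A$. By (i) and (\ref{e:rho}), $\rho_i-\rho_l$ is constant on $A$. Hence $h_i=h_l$ on $A\times B_\beta$.

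It follows that $r_i$ is a positive multiple of $r_l$ on $A$. No two true relative risks are proportional on $A$, so $l=l(i)$ does not depend on $\beta$. For $x\in A$, class $i$ thus has the same hazard path as class $l(i)$.

Because the ratios have no atoms, the true hazards are pairwise different at almost every $(t,x)$. Part (a) then gives $g_l=\sum_{i:l(i)=l}g_i$. Dividing by the common survival function gives $\pi_l=\sum_{i:l(i)=l}\pi_i$. Therefore $Q'_x=Q_x$.

Conversely, suppose that $r_l=cr_k$ on a set $A$ of positive probability, where $k\neq l$ and $c>0$. The two hazard paths are distinct, so there is $t_0$ such that $\lambda_k$ and $c\lambda_l$ differ on sets of positive measure both before and after $t_0$. Add two classes, with hazards
\[
r_k(x)\{\lambda_k(t)I(t\le t_0)+c\lambda_l(t)I(t>t_0)\},\qquad
r_k(x)\{c\lambda_l(t)I(t\le t_0)+\lambda_k(t)I(t>t_0)\}.
\]
Put $\omega(x)=\tfrac12I(x\in A)\min\{g_k(t_0|x),g_l(t_0|x)\}$. Move the fraction $\omega(x)/g_k(t_0|x)$ of class $k$ to the first new class, and the fraction $\omega(x)/g_l(t_0|x)$ of class $l$ to the second.

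Before $t_0$, the moved subjects keep their hazards. At $t_0$, both new classes have surviving mass $\omega(x)$, and they exchange hazards. So $f_0$, and hence $f_1$, is unchanged. For almost every $x\in A$, the mass of $Q_x$ at the path of class $k$ has strictly decreased. \qed

\section{Proofs of Asymptotic Results}

\begin{cond}\label{c:reg}
The support of $X$ is a compact subset of $\R^p$, $p\ge1$, and is the domain of the functions of $x$ in $\Theta_K$. The true model $\theta_0$ belongs to $\Theta_{K_0}$, where $K_0\le\bar K$.
\end{cond}

\emph{Proof of Theorem \ref{t:cons}.} By the Arzel\`a--Ascoli theorem, each $\Theta_K$ is compact in the supremum norm. The function $\ell_\theta=\log f_\Delta(Y|X;\theta)$ is bounded and Lipschitz in $\theta$, uniformly in the observation. Let $L(\theta)=E\ell_\theta$, and let $L_n(\theta)$ be its sample version.

The difference $L(\theta_0)-L(\theta)$ is the Kullback--Leibler divergence between the two laws of the observed data, with the same covariate and censoring distributions. It is nonnegative. By Assumption \ref{a:cens}, it vanishes only if $\theta$ is equivalent to $\theta_0$.

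Bounded Lipschitz classes on a bounded subset of $\R^p$ have $\varepsilon$-nets of logarithmic size $O(\varepsilon^{-p})$ \citep[Theorem 2.7.1]{vw}. The same therefore holds for $\Theta_K$. Take $\varepsilon_n=(\log n)^{-2}$. By Hoeffding's inequality, the probability that $|L_n-L|>\varepsilon_n$ somewhere on an $\varepsilon_n$-net is at most $2\exp(c_1\varepsilon_n^{-p}-c_2n\varepsilon_n^2)$ for constants $c_1,c_2>0$. This is summable, so almost surely
\begin{equation}\label{e:ulln}
\max_{K\le\bar K}\ \sup_{\theta\in\Theta_K}|L_n(\theta)-L(\theta)|=O\{(\log n)^{-2}\}.
\end{equation}

For $K<K_0$, Theorem \ref{t:main}(a) and compactness give $\sup_{\Theta_K}L<L(\theta_0)$. For $K>K_0$, the penalty in (\ref{e:lik}) increases by at least $1/\log n$, which dominates (\ref{e:ulln}). Hence $\widehat K=K_0$ eventually, and $L(\widehat\theta)\to L(\theta_0)$.

Every limit point $\theta$ of $\widehat\theta$ is therefore equivalent to $\theta_0$. By Theorem \ref{t:main}(c) or Theorem \ref{t:ph}(a), it has the same $Q_x$ for almost every $x$. By continuity in $x$, this holds on the whole support. Finally, $Q_x$ is continuous in $\theta$ for the distance $W$, uniformly in $x$. Compactness gives $\sup_xW(\widehat Q_x,Q_x)\to0$. \qed

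\end{document}
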